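\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}

\title{A single-exponential goodness threshold for the Ramsey numbers $R(K_p,B_{k,n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Given graphs $G_1$ and $G_2$, the \emph{Ramsey number} $R(G_1,G_2)$ is the least $N$ for which no $N$-vertex graph avoids $G_1$ while its complement avoids $G_2$. Exact values are scarce when both graphs are dense. For instance, it was only this year that Wesley proved $R(K_4-e,K_7)=28$, with the help of several days of computation \cite{Wesley}.

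The graph $K_4-e$ belongs to a family for which an exact formula eventually takes over. The \emph{book} $B_{k,n}$ is the $n$-vertex graph $K_k+\overline{K_{n-k}}$, where $+$ is the join, so that $K_4-e=B_{2,4}$. The complete $(p-1)$-partite graph with parts of size $n-1$ shows that
$$R(K_p,B_{k,n})\ge (p-1)(n-1)+1.$$
Following Burr and Erd\H{o}s \cite{BurrErdos}, we call $B_{k,n}$ \emph{$p$-good} if equality holds. The \emph{goodness threshold} $n_0(k,p)$ is the least integer $n_0>k$ such that $B_{k,n}$ is $p$-good for all $n\ge n_0$.

It is not obvious that this threshold is finite. Nikiforov and Rousseau proved that it is in 2004 \cite{NR}. Their argument uses the regularity lemma and gives a bound of tower type, and they asked how large $n$ really has to be. Almost two decades later, Fox, He, and Wigderson showed that $n_0(k,p)\le 2^{k^{10p}}$ and again posed the problem of locating the threshold \cite{FHW}. Their bound is doubly exponential in $p$, even for the ordinary books with $k=2$, and we know of no improvement in its dependence on $p$ (see \cite{HLN} for a recent account). Random graphs, on the other hand, give lower bounds that are only singly exponential in a power of $p$. We show that the single exponential is correct.

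\begin{theorem}\label{ThmMain}
There is an absolute constant $C$ such that $n_0(k,p)\le 2^{(kp)^C}$ for all $k\ge2$ and $p\ge 3$. Moreover, for every fixed $k\ge 2$ we have $n_0(k,p)=2^{p^{\Theta(1)}}$ as $p\to\infty$.
\end{theorem}

The upper bound remains valid when $K_p$ is replaced by any $p$-vertex graph of the form $K_2+H$, such as $K_p-e$ for $p\ge4$ (see Proposition \ref{PropUpper}). For these graphs the known bound, due to Liu and Li, is also doubly exponential \cite{LiuLi}.

Theorem \ref{ThmMain} comes from the following statement about arbitrary graphs. Here $d(A,B)$ is the fraction of pairs in $A\times B$ that are adjacent.

\begin{theorem}\label{ThmPartition}
Let $t$ be a sufficiently large integer. Every graph on at least $2^{t^{700}}$ vertices has a vertex partition into at most $e^{t^{671}}$ parts with the following property. Let $A_1,\dots,A_t$ be the parts containing $t$ independent uniformly random vertices. Then with probability at least $1-1/t$ there are disjoint $t$-element sets $S_i\subseteq A_i$ such that $S_i$ is completely joined to $S_j$ whenever $i\ne j$ and $d(A_i,A_j)\ge 1/t$.
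\end{theorem}

The point is the number of parts. The usual route through the weak regularity lemma of Frieze and Kannan \cite{FK} needs an error parameter that is exponentially small in $t$, and hence doubly exponentially many parts. Blow-up theorems such as those in \cite{FWZ,Mubayi} start from a lower bound on the number of cliques, which we do not have in advance.

Our argument resembles that of \cite{Wesley}, whose approach is to split a hypothetical Ramsey graph into the neighbors and non-neighbors of a vertex, to split again at further vertices, and then to ask how the pieces can fit together. There two splittings are enough, and the fitting is decided by a SAT solver. Here we split at polynomially many random vertices (Section \ref{SectionSplit}), and an entropy argument prepares the graph so that these splittings reveal almost nothing new. The use of entropy in regularity arguments is due to Tao \cite{Tao}, and the quantity we minimize is a conditional mutual information, as in Wyner's work on common information \cite{Wyner}. Section \ref{SectionCounting} contains the counting tool we need, which is based on the method of Kelley and Meka \cite{KM}. The graph is prepared in Section \ref{SectionNotation}, and both theorems are proved in Section \ref{SectionMainProof}.

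No computation is involved. Logarithms are natural, and ``large'' means larger than a suitable absolute constant.

\section{Spreadness and counting}\label{SectionCounting}

Let $V$ be a finite set. A \emph{rectangle} is a set $X\times Y$ with $X,Y\subseteq V$. Informally, a weighted bipartite graph is \emph{spread} if no large rectangle is noticeably denser than the whole. Kelley, Lovett, and Meka \cite{KLM} and Filmus, Hatami, Hosseini, and Kelman \cite{FHHK} showed that this one-sided condition, together with a degree condition, suffices for counting fixed subgraphs. We need a version in which the permitted relative error is only polynomially small in the number of vertices to be embedded. We obtain it by applying the positivity argument of \cite{KM,KLM} along a doubling recursion.

\begin{lemma}\label{LemCounting}
Let $h$ be large, let $\Lambda\ge h$, and let $0<\theta\le\exp(-h^4\log^2\Lambda)$. Let $\nu_1,\dots,\nu_h$ be probability measures on $V$. For $i<j$, suppose that $\omega_{ij}:V\times V\to[0,\Lambda]$ satisfies
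\begin{enumerate}[(i)]
\item $\int\omega_{ij}\,d(\nu_i\otimes\nu_j)\ge 1-h^{-6}$,
\item $\int_S\omega_{ij}\,d(\nu_i\otimes\nu_j)\le(\nu_i\otimes\nu_j)(S)+\theta$ for every rectangle $S$.
\end{enumerate}
If $x_i\sim\nu_i$ are independent, then with probability at least $\Lambda^{-h^2}$ we have $\omega_{ij}(x_i,x_j)>0$ for all $i<j$.
\end{lemma}

\begin{proof}
Put $\gamma=h^{-4}$ and $M=(2\Lambda)^{2h}$, and let $s$ be an odd integer with $\Lambda^{h^2}\le 2^s\le4\Lambda^{h^2}$. Since $s\log(M/\gamma)=O(h^3\log^2\Lambda)$, we have
\begin{equation}\label{EqTheta}
8h\sqrt\theta\,(M/\gamma)^s\le1 .
\end{equation}

\emph{Removing low degrees.} We choose sets $W_h,W_{h-1},\dots,W_1$ in this order, with $\nu_j(W_j)\ge1/2$, and write $\nu_j'$ for $\nu_j$ conditioned on $W_j$. We require that
$$d_{ij}(x):=\E_{y\sim\nu_j'}\,\omega_{ij}(x,y)\ge1-\gamma\qquad\text{for all } i<j \text{ and } x\in W_i.$$
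Given $W_j$, let $X$ be the set of $x$ with $d_{ij}(x)<1-\gamma$. Using (i), and (ii) for the rectangles $(V\setminus X)\times W_j$ and $V\times(V\setminus W_j)$, we get $1-h^{-6}\le1-\gamma\nu_i(X)/2+2\theta$. So $\nu_i(X)\le3h^{-2}$, and we may obtain $W_i$ by deleting these sets $X$ for all $j>i$.

\emph{Upper tail.} Fix $j$, and write $\langle b\rangle$ for the mean of a function $b$ under $\nu_j'$. Define a random function $u$ as follows. Choose an index $i\in\{1,\dots,h\}$ uniformly. If $i<j$, choose $x\sim\nu_i'$ and put $u=\omega_{ij}(x,\cdot)/d_{ij}(x)$. Otherwise put $u=1$. Then $\langle u\rangle=1$ and $0\le u\le2\Lambda$. For any fixed $b:V\to[0,M]$ we claim that
\begin{equation}\label{EqStep}
\Pr\bigl(\langle ub\rangle>(1+2\gamma)\langle b\rangle+\gamma\bigr)\le\sqrt\theta .
\end{equation}
Fix $i<j$ and let $X\subseteq W_i$ be the set of $x$ for which this event holds. Each $x\in X$ has $\langle\omega_{ij}(x,\cdot)b\rangle\ge\langle b\rangle+\gamma/2$. Integrating (ii) over the level sets of $b\one_{W_j}$ gives $\nu_i(X)\nu_j(W_j)\gamma/2\le\theta M$. Hence $\nu_i'(X)\le8\theta M/\gamma\le\sqrt\theta$, which proves \eqref{EqStep}.

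Let $u_1,u_2,\dots$ be independent copies of $u$, and put $Z_m=\langle u_1\cdots u_m\rangle$. For $m\le2h$ we have $(1+3\gamma)^m\le1+4m\gamma$, so repeated use of \eqref{EqStep} gives
\begin{equation}\label{EqUpper}
\Pr(Z_m>1+4m\gamma)\le2h\sqrt\theta .
\end{equation}

\emph{Lower tail.} Put $\gamma_m=8m^3\gamma$, and note that $\gamma_m\le1/2$ for $m\le2h$. We show that every power of two $m\le2h$ satisfies
\begin{equation}\label{EqLower}
\Pr(Z_m<1-\gamma_m)\le(m-1)2^{1-s}.
\end{equation}
This is clear for $m=1$. Suppose it holds for some $m\le h$. Let
$$g=(u_1\cdots u_m-Z_m)\,\one[Z_m\ge1-\gamma_m],$$
define $Z_m'$ and $g'$ in the same way from $u_{m+1},\dots,u_{2m}$, and put $\kappa=\langle gg'\rangle$. Then $\kappa=Z_{2m}-Z_mZ_m'$ if $Z_m,Z_m'\ge1-\gamma_m$, and $\kappa=0$ otherwise. We always have $\kappa\le M$. By \eqref{EqUpper}, we have $\kappa\le8m\gamma+2\gamma_m\le3\gamma_m$ except with probability at most $2h\sqrt\theta$. Since $g$ and $g'$ are independent and identically distributed,
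$$\E\kappa^s=\E_{y_1,\dots,y_s\sim\nu_j'}\bigl(\E\, g(y_1)\cdots g(y_s)\bigr)^2\ge0 .$$
As $s$ is odd, this and \eqref{EqTheta} give
$$(6\gamma_m)^s\Pr(\kappa<-6\gamma_m)\le(3\gamma_m)^s+2h\sqrt\theta M^s\le2(3\gamma_m)^s .$$
So, except with probability at most $(2m-1)2^{1-s}$, we have $Z_{2m}\ge(1-\gamma_m)^2-6\gamma_m\ge1-\gamma_{2m}$. This proves \eqref{EqLower}.

\emph{Counting.} Take a power of two $m\in[h,2h]$. With probability at least $h^{-2h}$, the indices chosen for $u_1,\dots,u_m$ are $1,2,\dots,j-1,j,j,\dots,j$. Conditioning \eqref{EqLower} on this event, we find that independent $x_i\sim\nu_i'$ satisfy
$$\Bigl\langle\prod_{i<j}\omega_{ij}(x_i,\cdot)\Bigr\rangle\ge\frac{(1-\gamma)^h}2\ge\frac13$$
except with probability at most $\varepsilon=4h^{2h+1}\Lambda^{-h^2}$. Let $I_j$ be the expectation of $\prod_{i<i'\le j}\omega_{ii'}(x_i,x_{i'})$ under the measures $\nu_i'$. This product is at most $\Lambda^{h^2/2}$, and $\Lambda^{h^2/2}\varepsilon\le4^{-h}$. Therefore $I_j\ge(I_{j-1}-4^{-h})/3$, and $I_j\ge4^{-j}$ by induction. The probability in the lemma is thus at least $2^{-h}4^{-h}\Lambda^{-h^2/2}\ge\Lambda^{-h^2}$.
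\end{proof}

\section{Notation and basic results}\label{SectionNotation}

Fix a large integer $t$ and set
$$\delta=t^{-40},\quad\Lambda=e^{1+1/\delta},\quad\theta=e^{-t^{90}},\quad q=e^{t^{211}},\quad\beta=\frac1{qt^5},\quad\sigma=\delta\beta^t .$$
Let $G$ be a graph with vertex set $V$, where $|V|=N$, and let $E\subseteq V\times V$ be its set of ordered adjacent pairs. We write $\mu$ and $\mu_A$ for the uniform probability measures on $V$ and on $A\subseteq V$, and $\E_A$ for the average over $A$. For a function $c$ on $V\times V$, we let $c(X,Y)$ be its average on $X\times Y$, and we abbreviate $c(\{x\},Y)$ to $c(x,Y)$. The parts of a partition of $V$ are called \emph{cells}. Measures are nonnegative, and $|\rho|$ is the total mass of $\rho$.

Let $\rho$ be a measure on $V\times V$. A measure $\phi$ supported on $E$ is \emph{admissible} for $\rho$ if
$$\phi\le\Lambda\rho,\qquad|\phi|\le|\rho|,\qquad\phi(S)\le\rho(S)+\theta|\rho|\ \text{ for every rectangle }S.$$
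The \emph{defect} $\df(\rho)$ is the minimum of $|\rho|-|\phi|$ over all admissible $\phi$. A small defect is what Lemma \ref{LemCounting} requires. The three conditions are preserved under scaling and addition, which gives the following.

\begin{proposition}\label{PropDefect}
For all measures $\rho,\rho'$ and all $\lambda\ge0$, we have $0\le\df(\rho)\le|\rho|$, $\df(\lambda\rho)=\lambda\df(\rho)$, and $\df(\rho+\rho')\le\df(\rho)+\df(\rho')$.
\end{proposition}

A \emph{coloring} is a finite list $\cC$ of functions $c:V\times V\to[0,1]$, called \emph{colors}, whose sum is $\one_E$. It is \emph{symmetric} if the transposition $c\mapsto c^T$ permutes the list. Given also a partition $\cP$, the \emph{pieces} of $(\cP,\cC)$ are the nonzero measures $F=c\,\one_{A\times B}\,(\mu\otimes\mu)$, indexed by $c\in\cC$ and $A,B\in\cP$. We let $\widehat F$ be the product measure with the same two marginals as $F$. Put
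$$D(F\|\rho)=\sum_{V\times V}\Bigl(F\log\frac F\rho-F+\rho\Bigr),\qquad J(\cP,\cC)=\sum_{\text{pieces }F}D(F\|\widehat F).$$
Every term in the first sum is nonnegative. If $\rho$ is a product measure of any mass, then $D(F\|\rho)=D(F\|\widehat F)+D(\widehat F\|\rho)$, and so
\begin{equation}\label{EqBest}
D(F\|\widehat F)\le D(F\|\rho).
\end{equation}

The next lemma says that a large defect can be traded for a decrease in $J$.

\begin{lemma}\label{LemIncrement}
If $\cQ$ refines $\cP$, then $J(\cQ,\cC)\le J(\cP,\cC)$. Suppose in addition that $J(\cP,\cC)\le1$ and
$$\sum_F\sum_{U,W\in\cQ}\df(\widehat F\one_{U\times W})>4\delta,$$
where $F$ runs over the pieces of $(\cP,\cC)$. Then there is a symmetric coloring $\cC'$ with $|\cC'|\le6|\cC|/\theta$ and $J(\cQ,\cC')\le J(\cP,\cC)-\delta^3/16$.
\end{lemma}

\begin{proof}
For each triple $(F,U,W)$, put $F_0=F\one_{U\times W}$ and $\rho=\widehat F\one_{U\times W}$. Summing over all triples gives $\sum D(F_0\|\rho)=J(\cP,\cC)$ and $\sum|\rho|=\sum|F_0|\le1$. The nonzero $F_0$ are the pieces of $(\cQ,\cC)$, and each $\rho$ is a product measure, so \eqref{EqBest} gives the first statement.

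Now fix a triple. Choose rectangles $S_1,S_2,\ldots\subseteq U\times W$ for as long as possible, subject to
$$|F_i|>(1+\delta)\rho(S_i)+\theta|\rho|,$$
where $F_i$ is the restriction of $F_0$ to $S_i\setminus(S_1\cup\dots\cup S_{i-1})$. If $S_1=U\times W$ is allowed, we take it, and the process ends. Otherwise $|F_0|\le2|\rho|$. In both cases there are at most $2/\theta$ rectangles. Let $\Omega$ be their union.

Let $\Omega'$ be the set of pairs where $F_0>\Lambda\rho$. The corresponding terms of $D(F_0\|\rho)$ are at least $F_0/\delta$, so $\sum F_0(\Omega')\le\delta$. Since the process has stopped and $\theta\le\delta$, the restriction of $F_0/(1+2\delta)$ to the complement of $\Omega\cup\Omega'$ is admissible for $\rho$. Hence $\sum\df(\rho)\le3\delta+\sum F_0(\Omega)$, and our hypothesis gives $\sum F_0(\Omega)>\delta$.

Put $\eta=\delta/4$, and split $F_0$ into the measures $(1-\eta\one_\Omega)F_0$ and $\eta F_1,\eta F_2,\dots$. We compare these with the product measures $\rho$ and $\eta\rho\one_{S_1},\eta\rho\one_{S_2},\dots$. Expanding the definition of $D$, we get
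\begin{align*}
D\bigl((1-\eta\one_\Omega)F_0\,\|\,\rho\bigr)+\sum_{i\ge1}D(\eta F_i\|\eta\rho\one_{S_i})
&=D(F_0\|\rho)+\eta\sum_{i\ge1}\rho(S_i)+(1-\eta)\log(1-\eta)F_0(\Omega)\\
&\le D(F_0\|\rho)+\eta\Bigl(\frac1{1+\delta}-1+\eta\Bigr)F_0(\Omega)\\
&\le D(F_0\|\rho)-\frac{\delta^2}{16}F_0(\Omega).
\end{align*}
The same indices $i$ can be reused on different pairs $(U,W)$, so this splits each color into at most $3/\theta$ colors. By \eqref{EqBest}, the value of $J$ for $\cQ$ and the new coloring is at most $J(\cP,\cC)-\delta^3/16$. Finally, replace each new color $c$ by the two colors $c/2$ and $c^T/2$. This makes the coloring symmetric and leaves $J$ unchanged.
\end{proof}

We also want the colors seen from a cell to be evenly distributed over that cell.

\begin{lemma}\label{LemEven}
Let $\cP_0$ be a partition and let $|\cC|\le q$. There are a refinement $\cP$ of $\cP_0$ with $|\cP|\le e^{t^{544}}|\cP_0|$ and a set $V'\subseteq V$ with $\mu(V')\ge1-\delta$ such that
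\begin{equation}\label{EqEven}
\sum_{B\in\cP}\mu(B)\sum_{c\in\cC}\Bigl|\E_{x\in A}\,u(x)\bigl(c(x,B)-c(A,B)\bigr)\Bigr|\le\delta\,\E_Au+2\sigma\max u
\end{equation}
for every $A\in\cP$ and every function $u\ge0$ that vanishes outside $V'$.
\end{lemma}

\begin{proof}
Start with $\cP=\cP_0$. Call a subset $U$ of a cell $A$ \emph{biased} if $\mu_A(U)\ge\sigma$ and
$$\sum_B\mu(B)\sum_c|c(U,B)-c(A,B)|>\delta .$$
Take a maximal family of disjoint biased sets. If their union has measure at most $\delta$, let $V'$ be its complement. Then \eqref{EqEven} holds for indicator functions of subsets of $V'$, and the general case follows by integrating over the level sets of $u$.

Otherwise we split each cell along this family, into at most $2/\sigma$ parts, and repeat. To bound the number of rounds, give a uniformly random pair $(x,y)$ the label $c$ with probability $c(x,y)$, and the label $0$ if $(x,y)\notin E$. The entropy of this label, conditional on the cells of $x$ and $y$, lies in $[0,\log(q+1)]$. By Pinsker's inequality and convexity, conditioning on the new cell of $x$ lowers it by at least $\delta\cdot\delta^2/2$. Conditioning on the new cell of $y$ cannot raise it. So there are at most $2\delta^{-3}\log(q+1)\le3t^{331}$ rounds. Since $\log(2/\sigma)\le2t^{212}$, the bound on $|\cP|$ follows.
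\end{proof}

The two lemmas combine to give the structure used in the rest of the paper.

\begin{proposition}\label{PropDecomposition}
There are a partition $\cP$ with $|\cP|\le e^{t^{671}}$, a symmetric coloring $\cC$ with $|\cC|\le q$, and a set $V'$ with $\mu(V')\ge1-\delta$ such that
\begin{enumerate}[(i)]
\item inequality \eqref{EqEven} holds for all $A$ and $u$ as in Lemma \ref{LemEven},
\item every refinement $\cQ$ of $\cP$ with $|\cQ|\le e^{t^{220}}|\cP|$ satisfies $\sum_F\sum_{U,W\in\cQ}\df(\widehat F\one_{U\times W})\le4\delta$, where $F$ runs over the pieces of $(\cP,\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J_s$ be the infimum of $J$ over partitions with at most $e^{st^{550}}$ cells and symmetric colorings with at most $(6/\theta)^s$ colors. Applying \eqref{EqBest} with $\rho=\mu\otimes\mu$ gives $1\ge J_0\ge J_1\ge\dots\ge0$. So $J_s-J_{s+1}\le\delta^3/40$ for some $s\le40\delta^{-3}$. Choose $(\cP_0,\cC)$ within the bounds defining $J_s$ and with $J(\cP_0,\cC)\le\min\{1,J_s+\delta^3/40\}$. Then $|\cC|\le q$, and Lemma \ref{LemEven} provides $\cP$ and $V'$ of the required sizes that satisfy (i).

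Any $\cQ$ as in (ii) has at most $e^{(s+1)t^{550}}$ cells. If (ii) failed for $\cQ$, then Lemma \ref{LemIncrement} would give $J_{s+1}\le J_s+\delta^3/40-\delta^3/16$, contrary to the choice of $s$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SectionMainProof}

The first three subsections prove Theorem \ref{ThmPartition} for the partition $\cP$ of Proposition \ref{PropDecomposition}. We place a random measure on each of the cells $A_1,\dots,A_t$, show that the relevant products of these measures have small defect, and apply Lemma \ref{LemCounting}. The last two subsections deduce the upper and lower bounds in Theorem \ref{ThmMain}.

\subsection{Choosing measures}

Call a pair of cells $(A,B)$ \emph{dense} if $d(A,B)\ge1/t$, and \emph{sparse} otherwise. Choose $A_1,\dots,A_t$ as in Theorem \ref{ThmPartition}. For each $i<j$ with $(A_i,A_j)$ dense, independently choose a color $c_{ij}$, taking the color $c$ with probability $c(A_i,A_j)/d(A_i,A_j)$. Put $c_{ji}=c_{ij}^T$. Since $\cC$ is symmetric, the same formula gives the distribution of $c_{ij}$ when $i>j$. Define
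$$f_{ij}(x)=\begin{cases}c_{ij}(x,A_j)/c_{ij}(A_i,A_j)&\text{if $(A_i,A_j)$ is dense,}\\1&\text{otherwise,}\end{cases}\qquad\qquad\nu_i=\Bigl(\one_{V'}\prod_{j\ne i}f_{ij}\Bigr)\mu_{A_i}.$$
We say that $ij$ is \emph{rare} if $(A_i,A_j)$ is dense and $c_{ij}(A_i,A_j)<\beta$. This has probability at most $q\beta t=t^{-4}$. If $ij$ is not rare, then $f_{ij}\le1/\beta$.

\begin{lemma}\label{LemMass}
For each $i$, we have $\Pr(|\nu_i|<1/2)\le2t^{-3}$.
\end{lemma}

\begin{proof}
First reveal $A=A_i$. Except with probability at most $4\delta$, we have $\mu_A(V')\ge3/4$. Now reveal $A_j$ and $f_{ij}$ for one $j$ at a time, and let $u$ be the product of $\one_{V'}$ and the functions revealed so far. Suppose that no rare pair has appeared and that $\E_Au\le2$. For the next $j$, inequality \eqref{EqEven} gives
$$\E\bigl|\E_A\,u(f_{ij}-1)\bigr|=\sum_{B:\,(A,B)\text{ dense}}\frac{\mu(B)}{d(A,B)}\sum_c\Bigl|\E_{x\in A}\,u(x)\bigl(c(x,B)-c(A,B)\bigr)\Bigr|\le t(2\delta+2\sigma\beta^{-t})=4t\delta .$$
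So this step changes $\E_Au$ by more than $t^{-2}$ with probability at most $4t^3\delta$. Except with probability at most $4\delta+t(t^{-4}+4t^3\delta)\le2t^{-3}$, the value of $\E_Au$ therefore stays in $[1/2,2]$ throughout. Its final value is $|\nu_i|$.
\end{proof}

For a vertex $x$ in a cell $A$, put $a(x,B)=d(x,B)/d(A,B)$ if $(A,B)$ is dense, and $a(x,B)=1$ otherwise. Then $0\le a\le t$. Let
$$T(x,y)=\sum_{B\in\cP}\mu(B)\,a(x,B)\,a(y,B).$$

\begin{lemma}\label{LemT}
The set of $(x,y)\in V'\times V'$ with $T(x,y)>1+1/t$ has measure at most $\beta^t$ under $\mu\otimes\mu$.
\end{lemma}

\begin{proof}
Fix weights $b(B)\in[0,t]$ and a cell $A$. Let $U$ be the set of $y\in A\cap V'$ with $\sum_B\mu(B)b(B)(a(y,B)-1)>1/(2t)$. Applying \eqref{EqEven} to $\one_U$ gives $\mu_A(U)/(2t)\le t^2(\delta\mu_A(U)+2\sigma)$, so $\mu_A(U)\le8t^3\sigma$.

With $b=1$, this shows that $\sum_B\mu(B)a(x,B)\le1+1/(2t)$ for all $x\in V'$ outside a set of measure at most $8t^3\sigma$. For each such $x$, the choice $b=a(x,\cdot)$ shows that $T(x,y)\le1+1/t$ for all $y\in V'$ outside a set of measure at most $8t^3\sigma$. Finally, $16t^3\sigma\le\beta^t$.
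\end{proof}

\subsection{Splitting at random vertices}\label{SectionSplit}

The other $t-2$ cells can concentrate $\nu_1\otimes\nu_2$ on a part of $A_1\times A_2$ whose relative size is far smaller than $\theta$. We deal with this by imitating their effect with one iterated neighborhood decomposition, which serves all choices of $A_1$ and $A_2$ at once.

\begin{lemma}\label{LemSmallDefect}
For each $i<j$, the probability that $(A_i,A_j)$ is dense, $ij$ is not rare, and $\df(\nu_i\otimes\nu_j)>t^{-14}$ is at most $t^{-4}$.
\end{lemma}

\begin{proof}
We may assume that $(i,j)=(1,2)$. A choice of $A_1$, $A_2$, and $c_{12}$ is a choice of a piece $F$. It has probability $|F|/d(A_1,A_2)\le t|F|$, and
$$\widehat F=|F|\,(f_{12}\mu_{A_1})\otimes(f_{21}\mu_{A_2}).$$
In this proof, $F$ runs over the pieces for which $(A_1,A_2)$ is dense and $12$ is not rare. Put $\rho_F=\widehat F\one_{V'\times V'}$ and
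$$\Sigma=\sum_F\E\df\Bigl(\rho_F\prod_{m=3}^tf_{1m}(x)f_{2m}(y)\Bigr),$$
where each expectation is conditional on the choice of $F$. By homogeneity and Markov's inequality, the probability in the lemma is at most $t^{15}\Sigma$. So it suffices to prove $\Sigma\le t^{-19}$.

A \emph{probe} of a cell $B$ is the following random partition of $V$. Choose $z\in B$ uniformly. The vertices not adjacent to $z$ form a class $X_0$, and each neighbor $x$ of $z$ is put in a class $X_c$ with probability $c(x,z)$. The \emph{weight} of the probe at a vertex $x$ in a cell $A$ is $w(x)=\one_E(x,z)/d(A,B)$ if $(A,B)$ is dense, and $w(x)=1$ otherwise. Thus $0\le w\le t$ and $\E w(x)=a(x,B)$.

Fix the cells $A_1,\dots,A_t$ and take a probe of $A_m$. Every measure $\rho$ on $A_1\times A_2$ satisfies
\begin{equation}\label{EqProbe}
\E\df\bigl(\rho\,f_{1m}(x)\bigr)\le\E\sum_X\df\bigl(\rho\,w(x)\one_X(x)\bigr),
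\end{equation}
where $X$ runs over the classes of the probe. If $(A_1,A_m)$ is sparse, this is subadditivity. If it is dense, the left side equals $\sum_c\df(\rho\,c(x,A_m))/d(A_1,A_m)$. Since $c(x,A_m)=\E\one_{X_c}(x)$, inequality \eqref{EqProbe} again follows from Proposition \ref{PropDefect}. The same argument applies to $f_{2m}(y)$.

A \emph{test} consists of a random cell $B$, chosen with probability $\mu(B)$, and two independent probes of $B$. Given the cells, the functions $f_{1m}$ and $f_{2m}$ for $m\ge3$ are independent, so we can apply \eqref{EqProbe} to each of them in turn. This gives
\begin{equation}\label{EqTests}
\Sigma\le\E\sum_F\sum_{X,Y}\df\Bigl(\rho_F\one_{X\times Y}\prod_{m=3}^tw_m(x)w_m'(y)\Bigr).
\end{equation}
Here the expectation is over $t-2$ independent tests, the $m$th having weights $w_m$ and $w_m'$. The sets $X$ and $Y$ run over the common refinements of the first probes and of the second probes, respectively. The distribution of the tests does not depend on $F$, so the same tests are used for every $F$.

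Now take $L=t^5$ independent tests for each $m$, with weights $w_{m,l}$ and $w_{m,l}'$. Let $\cQ$ be the common refinement of $\cP$, of $\{V',V\setminus V'\}$, and of all these probes. Then $|\cQ|\le2(q+1)^{2tL}|\cP|\le e^{t^{220}}|\cP|$, and all weights are constant on the cells of $\cQ$. Average \eqref{EqTests} over the $L^{t-2}$ ways to select one test for each $m$, and cut each $X\times Y$ into products of cells of $\cQ$. By Proposition \ref{PropDefect},
$$\Sigma\le\E\sum_F\sum_{U,W\in\cQ}\Pi(U,W)\df(\rho_F\one_{U\times W}),\qquad\text{where}\quad\Pi(x,y)=\prod_{m=3}^t\Bigl(\frac1L\sum_{l=1}^Lw_{m,l}(x)w_{m,l}'(y)\Bigr).$$
Each $\rho_F\one_{U\times W}$ equals either $\widehat F\one_{U\times W}$ or $0$. So by Proposition \ref{PropDecomposition}(ii), the defects in this sum add up to at most $4\delta$ for every outcome of the tests. Each of them is also at most $\rho_F(U\times W)$. The Cauchy--Schwarz inequality now gives
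$$\Sigma^2\le4\delta\sum_F\int\E\bigl[\Pi(x,y)^2\bigr]\,d\rho_F .$$

The products $w_{m,l}(x)w_{m,l}'(y)$ are independent, lie in $[0,t^2]$, and have mean $T(x,y)$. Hence $\E[\Pi(x,y)^2]\le(T(x,y)^2+1/t)^{t-2}$. This is at most $e^4$ when $T(x,y)\le1+1/t$, and it is always at most $(2t^4)^t$. The measure $\sum_F\rho_F$ is supported on $V'\times V'$ and has mass at most $1$. Because rare colors are excluded, its density with respect to $\mu\otimes\mu$ at $(x,y)\in A\times B$ is at most $\sum_cc(x,B)c(A,y)/\beta\le1/\beta$. By Lemma \ref{LemT} and $\beta\le t^{-5}$, we conclude that
$$\Sigma^2\le4\delta\bigl(e^4+(2t^4)^t\beta^{t-1}\bigr)\le4\delta(e^4+1)\le t^{-38}.\qedhere$$
\end{proof}

\subsection{Fitting the pieces together}

\begin{proof}[Proof of Theorem \ref{ThmPartition}]
The cells of measure less than $1/(t^3|\cP|)$ have total measure at most $t^{-3}$. Together with Lemmas \ref{LemMass} and \ref{LemSmallDefect}, this shows that the following all hold with probability at least $1-4t^{-2}\ge1-1/t$:
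\begin{itemize}
\item No pair $ij$ is rare.
\item For each $i$, we have $|\nu_i|\ge1/2$ and $|A_i|\ge N/(t^3|\cP|)$.
\item For each $i<j$ with $(A_i,A_j)$ dense, we have $\df(\nu_i\otimes\nu_j)\le t^{-14}$.
\end{itemize}
Fix such an outcome, and put $\bar\nu_i=\nu_i/|\nu_i|$ and $h=t^2$. For dense pairs we have $\df(\bar\nu_i\otimes\bar\nu_j)\le4t^{-14}\le h^{-6}$. So the density of an optimal admissible measure with respect to $\bar\nu_i\otimes\bar\nu_j$ is supported on $E$ and satisfies the hypotheses of Lemma \ref{LemCounting}. We also have $\Lambda\ge h$ and $\theta\le\exp(-h^4\log^2\Lambda)$.

Apply Lemma \ref{LemCounting} to $t$ copies of $\bar\nu_1$, followed by $t$ copies of $\bar\nu_2$, and so on. Use the densities just described for the dense pairs, and the constant function $1$ everywhere else. With probability at least $\Lambda^{-h^2}$, the $h$ sampled vertices have all the required adjacencies. No vertex has mass greater than $2\beta^{-t}t^3|\cP|/N$ under any $\bar\nu_i$. Since $N\ge2^{t^{700}}$, the probability that two sampled vertices coincide is at most $2h^2\beta^{-t}t^3|\cP|/N<\Lambda^{-h^2}$. So the sets $S_i$ exist.
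\end{proof}

\subsection{The upper bound}

Let $K_r(t)$ be the complete $r$-partite graph with parts of size $t$, and let $V^-(S)$ be the set of vertices with no neighbor in $S$. If $S$ is an independent $k$-set, then $S\subseteq V^-(S)$, and $\overline G$ contains $B_{k,n}$ as soon as $|V^-(S)|\ge n$.

\begin{lemma}\label{LemBook}
Let $t$ be large, and let $2\le r\le t$ and $k\le t$. If $G$ has $N\ge2^{t^{700}}$ vertices and contains no $K_r(t)$, then some independent $k$-set $S$ satisfies
$$|V^-(S)|\ge\Bigl(\frac1{r-1}-\frac{2k+2}t\Bigr)N .$$
\end{lemma}

\begin{proof}
Take the partition $\cP$ of Theorem \ref{ThmPartition}, and let $\pi$ be the probability that $(A_1,A_2)$ is sparse. With probability at least $1-1/t$, the dense pairs form a $K_r$-free graph on $\{1,\dots,t\}$. Tur\'an's theorem then gives
$$\pi\binom t2\ge\Bigl(1-\frac1t\Bigr)\Bigl(\frac{t^2}{2(r-1)}-\frac t2\Bigr),$$
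that is, $\pi\ge1/(r-1)-1/t$. The cells with fewer than $N/(t|\cP|)$ vertices have total measure at most $1/t$. So there is a cell $A$ with $|A|\ge N/(t|\cP|)$ such that the union $W$ of the cells $B$ with $(A,B)$ sparse has $\mu(W)\ge1/(r-1)-2/t$.

The graph $G$ has no clique of size $t^2$, and $R(K_{t^2},K_k)\le4^{t^2}\le|A|/2$. We can therefore cover at least half of $A$ by disjoint independent $k$-sets. There are at most $|A|N/t$ adjacent pairs in $A\times W$, so one of these sets has at most $2kN/t$ neighbors in $W$. This is the required set $S$.
\end{proof}

It remains to treat graphs that do contain $K_r(t)$. For cliques this last step is Lemma 2.2 of \cite{FHW}.

\begin{proposition}\label{PropUpper}
There is an absolute constant $t_0$ such that the following holds. Let $k\ge2$, let $H$ be a graph on $\ell\ge1$ vertices, and put $r=\chi(H)+1$ and $t=t_0k(\ell+1)^2$. If $n\ge2^{t^{700}}$, then
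$$R(K_2+H,B_{k,n})=r(n-1)+1 .$$
\end{proposition}

\begin{proof}
Let $t_0$ be a large integer. The graph $K_r(n-1)$ gives the lower bound. Now let $G$ be a graph on $N=r(n-1)+1$ vertices with no copy of $K_2+H$. It suffices to find an independent $k$-set $S$ with $|V^-(S)|\ge N/r$. If $G$ has no $K_r(t)$, then Lemma \ref{LemBook} provides one, because $t\ge(2k+2)r(r-1)$.

Otherwise let $S_1,\dots,S_r$ be the parts of a copy of $K_r(t)$. Each $S_i$ is independent, since the other $r-1$ parts span a copy of $H$. Choose a uniformly random $k$-subset $S_i'$ of each $S_i$. A vertex with no neighbor in some $S_i$ lies in $V^-(S_i')$. Any other vertex $v$ has fewer than $\ell$ neighbors in at least two of the parts. Indeed, if $v$ had $\ell$ neighbors in each of $r-1$ parts, then these vertices, together with $v$ and a neighbor of $v$ in the remaining part, would contain $K_2+H$. So $v$ lies in each of two sets $V^-(S_i')$ with probability at least $1-k\ell/t\ge1/2$. It follows that $\E\sum_i|V^-(S_i')|\ge N$, and some choice of some $S_i'$ is as required.
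\end{proof}

Taking $H=K_{p-2}$ proves the first statement of Theorem \ref{ThmMain}.

\subsection{The lower bound}

The lower bound is the standard random construction (compare \cite{LiRousseau,FHW}), with the parameters chosen for fixed $k$.

\begin{lemma}\label{LemLower}
For fixed $k\ge2$ and all sufficiently large $p$, we have $n_0(k,p)>\exp(p^{1-1/k}/3)$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\exp(p^{1-1/k}/3)\rfloor$. Form a graph $G$ on $pn$ vertices by making each pair a non-edge independently with probability $\alpha=(2p)^{-1/k}$. We have $\alpha(p-1)/2\ge0.35\,p^{1-1/k}$ once $p$ is large, so the expected number of copies of $K_p$ is at most $(en\,e^{-\alpha(p-1)/2})^p=o(1)$. The number of common non-neighbors outside a given $k$-set is binomial with mean at most $n/2$. By Chernoff's inequality, the probability that $\overline G$ contains $B_{k,n}$ is at most $(pn)^ke^{-\Omega(n)}=o(1)$. Hence $R(K_p,B_{k,n})>pn$, and $B_{k,n}$ is not $p$-good.
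\end{proof}

Proposition \ref{PropUpper} and Lemma \ref{LemLower} together give Theorem \ref{ThmMain}.

\section{Concluding Remarks}

We have shown that $\log n_0(k,p)$ grows polynomially in $p$, but we have not determined the exponent. For fixed $k$ and suitable constants $C_k$, our bounds for large $p$ are
$$\tfrac13\,p^{1-1/k}\le\log n_0(k,p)\le C_k\,p^{1400}.$$
We made no attempt to optimize the upper exponent. The most appealing case is $k=2$, where one may ask whether $\log n_0(2,p)=p^{1/2+o(1)}$. Fox, He, and Wigderson also ask about the opposite regime, where $p$ is fixed and $k$ grows, and we have not addressed that question here.

It would also be worthwhile to find the least number of parts for which Theorem \ref{ThmPartition} holds, since that theorem is the source of the large exponent.

\section*{AI Declaration}
The arguments and the text of this paper were produced by an AI model. They have not been independently refereed or formally verified.

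\end{document}
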